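\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\def\ZZ{{\mathbb Z}}
\def\RR{{\mathbb R}}
\def\QQ{{\mathbb Q}}
\def\TT{{\mathbb T}}
\def\PP{{\mathcal P}}
\def\DD{{\mathcal D}}
\def\Sym{{\mathfrak S}}
\def\ch{{\rm ch}}
\def\tr{{\rm tr}}
\def\ev{{\rm ev}}
\def\Sec{{\rm Sec}}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}{Fact}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}

\begin{document}

\title{Topological Sectors of Non-abelian Quantum Statistics\\ on Trivalent Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\begin{abstract}
We compute the $K$-theory class of every flat unitary vector bundle over the configuration space of a graph whose vertices have degree at most three. The class is given by an explicit formula in the eigenvalues of two-particle exchanges at the junctions, valid for any rank and any number of particles. We deduce that such a graph is planar if and only if all its quantum statistics, abelian or not, live on stably trivial bundles. For highly connected cubic graphs, we show that every flat unitary bundle is stably equivalent to one coming from a representation of the permutation group. The stable classes then form a $2$-group whose order is exponential in the number of particles, and some of them cannot be obtained from sums of abelian statistics.
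\end{abstract}

\section{Introduction}

The positions of $n$ identical particles on a graph $\Gamma$ form a point of the configuration space $C_n(\Gamma)$, the space of $n$-element subsets of $\Gamma$. A quantum statistics of rank $k$ is a unitary representation
\[\rho:\ \pi_1(C_n(\Gamma))\to U(k)\]
of the graph braid group, and the wave functions are sections of the associated flat bundle $V_\rho$ \cite{LM,MS}. Different statistics can share a bundle. For instance, abelian anyons on the plane all live on the trivial line bundle, whereas fermions in $\RR^3$ do not.

Maci\k{a}\.zek and Sawicki \cite{MS} proposed a classification of non-abelian statistics on graphs whose first step is to classify the bundles $V_\rho$ up to stable equivalence. In other words, one has to determine
\[\Sec_n(\Gamma):=\{[V_\rho]-\dim\rho\}\subset\tilde K(C_n(\Gamma)).\]
We call the elements of this set \emph{topological sectors}. They are torsion classes and are closed under addition, so they form a finite group. A statistics in a nonzero sector cannot be deformed to the trivial one, even after adding bosonic components.

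In rank one the answer follows from the work of Ko and Park \cite{KP} and of Harrison, Keating, Robbins and Sawicki \cite{HKRS}. Nontrivial flat line bundles have order two, and they exist exactly when $\Gamma$ is non-planar. In higher rank, the method of \cite{MS} is to compute the homology of $C_n(\Gamma)$. If it is torsion-free, then $\Sec_n(\Gamma)=0$, and this settles trees, wheels and the graphs $K_{2,p}$. However, An \cite{An} and Ramos and Wawrykow \cite{RW} have recently found torsion of every order in the homology of graph configuration spaces, and the homology groups do not tell us which torsion classes are carried by flat bundles. Triviality theorems for flat bundles are known for Artin's pure braid groups \cite{ACC} and for Knizhnik--Zamolodchikov bundles \cite{Marin}. For graphs, we know of no earlier result on this question beyond those just mentioned.

In this paper we study the flat bundles directly. By a \emph{network} we mean a finite connected graph whose vertices have degree at most three, with at least one \emph{junction}, i.e.\ a vertex of degree three. These are the graphs built from the T-junctions used in proposals for braiding on quantum wires \cite{Alicea}. Throughout, $n\geq2$. Our results hold for statistics of every rank.
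\begin{enumerate}
\item \textbf{All networks.} The sector of $\rho$ is determined, through an explicit formula, by the joint spectra of simultaneous exchanges at distinct junctions (theorem \ref{thm:formula}).
\item \textbf{Planar networks.} A network is planar if and only if $\Sec_n(\Gamma)=0$ (theorem \ref{thm:planar}). This is a non-abelian version of the Ko--Park planarity criterion. It requires no assumption about torsion in $H_*(C_n(\Gamma))$.
\item \textbf{Highly connected networks.} If $\Gamma$ is cubic and its girth and cyclic connectivity are large in terms of $n$, then every sector contains a parastatistics, i.e.\ a representation of the permutation group $\Sym_n$. The number of sectors is at least $2^{\lfloor n/2\rfloor}$ and divides the $2$-part of $n!$. For $n\geq4$, some sectors contain no sum of abelian statistics (theorems \ref{thm:para} and \ref{thm:count}).
\end{enumerate}

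The existing methods that we use are i) the discrete model of \'Swi\k{a}tkowski \cite{Sw} and its reduction by An, Drummond-Cole and Knudsen \cite{ADK}, ii) Deligne's extension of a flat bundle across a normal crossing divisor \cite{Deligne} and the computation of its Chern classes from residues \cite[Appendix B]{EV}, iii) theorems on graph minors and integral designs, quoted in section \ref{sec:method}. The main new point is that Deligne's construction applies to networks, although their configuration spaces are not manifolds. It turns the classification into an integrality problem in the exterior algebra of $H^1(\Gamma)$. We solve this problem for planar networks by mapping the dual graph to trees, and for highly connected networks by constructing suitable families of disjoint subgraphs.

\section{Methodology}\label{sec:method}

Homology and cohomology have integer coefficients unless stated otherwise. We use the following standard properties of complex $K$-theory of finite $CW$-complexes, see \cite{Atiyah,Husemoller}. The Chern character identifies the $K$-theory ring of a torus with its even integral cohomology. The product map $K(X)\otimes K(Y)\to K(X\times Y)$ is injective. A stably trivial bundle of rank $k$ over a complex of dimension at most $2k$ is trivial. Finally, the operations $\gamma^j$ are integer combinations of exterior powers, and for line bundles $\mathcal L_l$ they satisfy
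\begin{equation}\label{eq:gamma}
\sum_j t^j\gamma^j\Big(\sum_l([\mathcal L_l]-1)\Big)=\prod_l\big(1+t([\mathcal L_l]-1)\big).
\end{equation}

We also quote four results. The last three are needed only for highly connected networks.

\begin{fact}[\cite{KP}, see also \cite{HKRS}]\label{fact:KP}
If a connected graph $\Gamma$ is non-planar and $n\geq 2$, then $H_1(C_n(\Gamma))$ has a direct summand $\ZZ_2$.
\end{fact}

\begin{fact}[Thomassen \cite{Thomassen}]\label{fact:girth}
For every $m$, every graph of minimum degree at least three and sufficiently large girth has a $K_m$ minor.
\end{fact}

A $K_m$ minor is given by $m$ disjoint, connected and pairwise adjacent vertex sets, called branch sets. A separation of a graph is a pair $(A,B)$ of vertex sets that cover it, with no edge between $A\setminus B$ and $B\setminus A$.

\begin{fact}[Robertson and Seymour {\cite[section 5]{RS}}]\label{fact:RS}
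Let $Z$ be a set of vertices of a graph with a $K_m$ minor, $m\geq 2|Z|$. Suppose that there is no separation $(A,B)$ with $Z\subset A$, $|A\cap B|<|Z|$ and some branch set contained in $B\setminus A$. Then for every partition of $Z$ into nonempty sets $Z_i$ there are disjoint connected subgraphs whose intersections with $Z$ are the sets $Z_i$.
\end{fact}

We identify subsets of a finite set $U$ with square-free monomials in the elements of $U$, and we extend functions on subsets linearly to polynomials.

\begin{fact}[Graver and Jurkat \cite{GJ}, Graham, Li and Li \cite{GLL}]\label{fact:pods}
Let $|U|\geq 2r\geq2$. Consider the map of free abelian groups that sends an $r$-subset of $U$ to the sum of its $(r-1)$-subsets. Its kernel is generated by the products $(u_1-u_1')\cdots(u_r-u_r')$ in $2r$ distinct elements of $U$.
\end{fact}

\section{Configuration spaces of networks}\label{sec:models}

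Fix a network $\Gamma$ and suppress its vertices of degree two. Let $E$ be the set of edges and $J$ the set of junctions. At each $v\in J$ we number the half-edges $h_1,h_2,h_3$ and write $e_i=e(h_i)$ for the edges that contain them. Loops and multiple edges are allowed. Put
\[L_v:=\{x_1h_1+x_2h_2+x_3h_3:\ x_i\in\ZZ,\ x_1+x_2+x_3=0\}.\]
The outflow of a $1$-cycle at $v$ defines a map $H_1(\Gamma)\to L_v$, so the coordinates $x_i$ are classes in $H^1(\Gamma)$. Let $\Lambda$ be the exterior algebra of $H^1(\Gamma)$. We define
\[\theta_v:=x_1x_2\in\Lambda^2,\qquad \theta_W:=\prod_{v\in W}\theta_v\quad(W\subset J),\]
and we let $I\subset\Lambda$ be the ideal generated by all the $\theta_v$. Note that $\theta_v^2=0$. By $\Gamma-W$ we mean the topological space obtained by removing the points of $W$.

\begin{lemma}\label{lem:connected}
If $\Gamma-W$ is disconnected, then $\theta_W=0$. If $\Gamma-W$ is connected and $\beta_1(\Gamma)=2|W|$, then $\theta_W$ generates $\Lambda^{2|W|}\cong\ZZ$.
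\end{lemma}
\begin{proof}
The form $\theta_W$ is the pullback of the determinant under $H_1(\Gamma)\to\bigoplus_{v\in W}L_v$. The total flow of a cycle into a component of $\Gamma-W$ is zero. If there are several components, some $v\in W$ borders on two of them, so this is a nontrivial linear condition on the image and $\theta_W=0$. If $\Gamma-W$ is connected, arbitrary outflows at $W$ can be completed to a cycle. The map is then onto, and it is an isomorphism when the ranks agree.
\end{proof}

\paragraph*{\'Swi\k{a}tkowski model and its filling}
Let $G_v$ be the graph with two vertices, called $v$ and $\emptyset$, and three edges $h_1,h_2,h_3$ directed from $v$ to $\emptyset$. Attach a hexagon $Y_v$ to $G_v$ along the loop
\[h_2h_1^{-1}\,h_3h_2^{-1}\,h_1h_3^{-1}.\]
This loop is the commutator of $h_2h_1^{-1}$ and $h_3h_2^{-1}$. Hence the result is a torus $\TT_v$ with $H_1(\TT_v)=L_v$ and fundamental class $Y_v=(h_2-h_1)\wedge(h_3-h_2)$, on which $x_1x_2$ takes the value $1$. Put $\TT:=\prod_{v\in J}\TT_v$.

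Label each edge $h$ by $e(h)\in\ZZ^E$. The signed labels around each hexagon add up to zero, so they define a covering of $\TT$ with deck group $\ZZ^E$. We write its cells as $\mu\prod_vs_v$, where $s_v$ is a cell of $\TT_v$ and $\mu$ is a Laurent monomial in the edges. The boundary map is given by
\begin{equation}\label{eq:boundary}
\partial h_i=e_i-v,\qquad \partial Y_v=e_1(h_2-h_3)+e_2(h_3-h_1)+e_3(h_1-h_2).
\end{equation}
Give weight $0$ to $\emptyset$, weight $1$ to each $e$, $v$ and $h$, and weight $2$ to $Y_v$. The cells of weight $n$ in which $\mu$ has no negative exponents form a finite subcomplex, which we call the \emph{filled model} $\bar S_n$. Let $\pi=(\pi_v):\bar S_n\to\TT$ be the projection.

The cells of $\bar S_n$ with no factor $Y_v$ form the cube complex $S_n$ of \'Swi\k{a}tkowski. It is a deformation retract of $C_n(\Gamma)$ of dimension $\min(n,|J|)$ \cite{Sw}. The monomial $\mu$ counts the particles resting on the edges, and the boundary of $Y_v$ is the exchange of two particles at $v$. Thus $\bar S_n$ is obtained by filling in every exchange.

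\begin{prop}\label{prop:filled}
Fix an edge $e_0$.
\begin{enumerate}
\item For $d\leq n$, the map $z\mapsto e_0^{n-d}z$ is an isomorphism from $\bigwedge^dH_1(\Gamma)$ to $H_d(\bar S_n)$. Moreover, $H^*(\bar S_n)=\Lambda/\Lambda^{>n}$ as a ring.
\item The Chern character is an isomorphism from $K(\bar S_n)$ onto $H^{\ev}(\bar S_n,\ZZ)$.
\end{enumerate}
\end{prop}
\begin{proof}
The chain complex of $\bigsqcup_m\bar S_m$ is the tensor product over $\ZZ[E]$ of the local complexes (\ref{eq:boundary}). In each of them $\emptyset$, $L_v$ and $Y_v$ span a subcomplex whose quotient is free and contractible, as in \cite{ADK}. These subcomplexes tensor to the Koszul complex $\ZZ[E]\otimes\bigwedge(\bigoplus_vL_v)$ of the map
\[\bigoplus_vL_v\to\ZZ^E,\qquad h\mapsto e(h).\]
The kernel of this map is $H_1(\Gamma)$. Since $\Gamma$ is connected, the image has basis $\{e-e_0:e\neq e_0\}$. The kernel is therefore a direct summand, and the Koszul complex is the tensor product of $\bigwedge H_1(\Gamma)$ with the Koszul resolution of $\ZZ[E]/(e-e_0)=\ZZ[e_0]$. This gives the homology, including its vanishing for $d>n$.

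On chains, $\pi$ sets all edge variables equal to $1$. So $\pi_*$ is the split inclusion of $\bigwedge^{\leq n}H_1(\Gamma)$ in $\bigwedge(\bigoplus_vL_v)=H_*(\TT)$. Dually, $\pi^*$ is onto and the cohomology ring is as stated.

The Atiyah--Hirzebruch spectral sequence of $\TT$ degenerates. By surjectivity of $\pi^*$, so does that of $\bar S_n$. Hence $K(\bar S_n)$ is torsion-free and $K(\TT)\to K(\bar S_n)$ is onto. The second statement now follows from the same statement for $\TT$.
\end{proof}

Inverting the Chern character and restricting to $S_n$, we obtain a ring homomorphism
\[\kappa:\ \Lambda^{\ev}\to K(\bar S_n)\to K(C_n(\Gamma)).\]
The class in $K(\bar S_n)$ corresponding to $\theta_v$ is pulled back from $\tilde K(\TT_v)$, and $\pi_v$ maps $S_n$ into the graph $G_v$, for which $\tilde K(G_v)=0$. Therefore
\begin{equation}\label{eq:killI}
\kappa(I\cap\Lambda^{\ev})=0.
\end{equation}

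\section{Flat bundles and their stable classes}\label{sec:formula}

Let $\rho$ be a statistics of rank $k$, and let $W\subset J$ with $2|W|\leq n$. Place two particles near each $v\in W$ and all the remaining ones on the edge $e_0$. The exchanges at the different junctions of $W$ commute, as they span the torus $e_0^{n-2|W|}\prod_{v\in W}\partial Y_v$ in $S_n$. We write their holonomies as $\exp(2\pi iN_v)$, where $N_v$ is hermitian with spectrum in $[0,1)$, and define
\[a_W(\rho):=\tr\prod_{v\in W}N_v\in\RR,\qquad a_\emptyset(\rho):=k.\]

\begin{theorem}\label{thm:formula}
For every statistics $\rho$ of $n$ particles on a network, the form
\[f_\rho:=\sum_{2|W|\leq n}a_W(\rho)\,\theta_W\]
is integral, i.e.\ it belongs to $\Lambda$, and $[V_\rho]=\kappa(f_\rho)$ in $K(C_n(\Gamma))$.
\end{theorem}

The strategy is to treat the centres of the hexagons as a normal crossing divisor in $\bar S_n$ and to extend $V_\rho$ across it.

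\begin{proof}
Choose an open disc $\Delta_v$ whose closure lies in the interior of $Y_v$, with centre $o_v$ and positively oriented polar coordinates $(r_v,\varphi_v)$, $r_v<1$. Let $\bar S_n^\circ$ be the set of points $x\in\bar S_n$ with $\pi_v(x)\neq o_v$ for all $v$. The radial deformations of $\TT_v-\{o_v\}$ onto $G_v$ lift to the covering and keep each point in the closure of its cell. They retract $\bar S_n^\circ$ onto $S_n$. We may therefore regard $V=V_\rho$ as a bundle on $\bar S_n^\circ$ with a flat connection $\nabla^0$.

For $W\subset J$, the open set $\bigcap_{v\in W}\pi_v^{-1}(\Delta_v)$ is the product of $\prod_{v\in W}\Delta_v$ with a cell complex. The cells of this complex are those of weight $n-2|W|$ formed from the edge variables and the junctions outside $W$. In particular, rotation of $\Delta_v$ is a circle action on $\pi_v^{-1}(\Delta_v)$, and these actions commute on the overlaps. Parallel transport around the orbits defines a parallel unitary automorphism $M_v$ of $V$ over $\pi_v^{-1}(\Delta_v)\cap\bar S_n^\circ$. Write $M_v=\exp(2\pi iN_v)$ with spectrum of $N_v$ in $[0,1)$. Since $N_v$ is a function of $M_v$, the endomorphisms $N_v$ are parallel and commute on the overlaps.

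\emph{The extension.} Let $x\in\bar S_n$ and $W=\{v:\pi_v(x)=o_v\}$. Choose a neighbourhood $\prod_{v\in W}\Delta_v\times B$ of $x$, with $B$ contractible and avoiding the centres of the other hexagons. As $s$ runs over a basis of multivalued parallel sections, the sections
\begin{equation}\label{eq:frame}
\exp\Big(-i\sum_{v\in W}\varphi_vN_v\Big)s
\end{equation}
are single-valued. We declare them to be a frame over the whole neighbourhood. Near a point $y$ where two such frames are defined, they differ by constant matrices and by factors $\exp(\pm i\varphi_vN_v)$ with $\pi_v(y)\neq o_v$. The transition functions are thus continuous, and smooth on each cell. This defines a bundle $\bar V$ on $\bar S_n$ that extends $V$.

\emph{Its Chern character.} Take a smooth function $\chi(r)$ equal to $1$ near $r=0$ and to $0$ near $r=1$, and put
\[\nabla:=\nabla^0+i\sum_v\chi(r_v)N_v\,d\varphi_v.\]
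In the frame (\ref{eq:frame}), the term of the connection form that belongs to $v\in W$ is $i(\chi(r_v)-1)N_v\,d\varphi_v$, which vanishes near $o_v$. So $\nabla$ is a connection on $\bar V$, smooth on each cell. The $N_v$ are parallel and commute, so its curvature $\Omega$ satisfies
\[\frac{i}{2\pi}\Omega=\sum_vN_v\,\omega_v,\qquad \omega_v:=-\frac1{2\pi}\,d\chi(r_v)\wedge d\varphi_v.\]
The form $\omega_v$ is pulled back from $\TT_v$, is supported in $\Delta_v$ and has integral $1$. In particular, $\omega_v^2=0$. By Chern--Weil theory for cellwise smooth forms \cite{Dupont}, $\ch(\bar V)$ is represented by
\[\tr\exp\Big(\sum_vN_v\omega_v\Big)=\sum_W\tr\Big(\prod_{v\in W}N_v\Big)\prod_{v\in W}\omega_v.\]
Let us integrate this form over a cycle $e_0^{n-2j}z$, where $z\in\bigwedge^{2j}H_1(\Gamma)$. For $|W|=j$, the only cell of this cycle on which $\prod_{v\in W}\omega_v$ is nonzero is $e_0^{n-2j}\prod_{v\in W}Y_v$. Its coefficient is $\theta_W(z)$, and the trace on it equals $a_W(\rho)$. The integral is therefore $f_\rho(z)$. By proposition \ref{prop:filled}, $\ch(\bar V)=f_\rho$, this class is integral, and it determines $[\bar V]$. Restriction to $S_n$ completes the proof.
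\end{proof}

\begin{corollary}
If the exchanges in two statistics have the same joint spectra, with multiplicities, for every $W$, then the two bundles are stably equivalent. If all these eigenvalues are $q$-th roots of unity, then the order of the sector divides $q^{\lfloor n/2\rfloor}$.
\end{corollary}
\begin{proof}
The joint spectrum determines $a_W$. In the second case $q^{|W|}a_W\in\ZZ$, and we apply (\ref{eq:killI}).
\end{proof}

\begin{example}\label{ex:perm}
{\bf Fermions and parastatistics.} Put $\theta:=\frac12\sum_v\theta_v$. Let $\PP$ be the flat bundle of the $n$-dimensional permutation representation of $\Sym_n$. Exchanges at distinct junctions act as disjoint transpositions, so $\tr N_v=\frac12$ and $N_uN_v=0$. Hence $f_\rho=n+\theta$, and in particular $\theta$ is integral. Write $\theta$ as a sum of products of two integral $1$-forms. Each summand has square zero, so it equals $\ch(\mathcal L)-1$ for a line bundle $\mathcal L$ on $\bar S_n$. It follows that $\theta^{[j]}:=\theta^j/j!$ is integral, and by (\ref{eq:gamma})
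\begin{equation}\label{eq:para}
\kappa(\theta^{[j]})=\gamma^j([\PP]-n).
\end{equation}
Thus $\kappa(\theta^{[j]})$ is the class of a virtual representation of $\Sym_n$. For fermions every $N_v$ equals $\frac12$, and $f_\rho=\sum_{2j\leq n}\theta^{[j]}$.
\end{example}

\section{Calculation of topological sectors}

By theorem \ref{thm:formula} and (\ref{eq:killI}), it remains to understand, modulo $I$, the real combinations of the forms $\theta_W$ that are integral.

\subsection{Planar networks}\label{sec:planar}

\begin{theorem}\label{thm:planar}
Let $n\geq2$. A network $\Gamma$ is planar if and only if every flat unitary bundle over $C_n(\Gamma)$ is stably trivial. In that case all integral Chern classes of such bundles vanish, and the bundles of rank at least $\frac12\min(n,|J|)$ are trivial.
\end{theorem}

We will show that $\Lambda/I$ is torsion-free for planar $\Gamma$. In degree two this is closely related to the results of \cite{BF,KP} on two particles. To treat all degrees, we pass to an algebra attached to any finite set with a distance function, in which the points can be eliminated one at a time.

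Let $F$ be a finite set with a base element $0$. For $a\in F\setminus\{0\}$ take an odd variable $\xi_a$ of degree $1$ and an even variable $t_a$ of degree $2$, and put $\xi_0=t_0=0$. Let $B_F$ be the subring of the free graded-commutative $\QQ$-algebra on these variables generated by the $\xi_a$ and the $t_a^m/m!$.

In any graded-commutative $\QQ$-algebra, the series $(1+\xi)e^t$ with $\deg\xi=1$ and $\deg t=2$ form a group, because $(1+\xi)(1+\xi')=(1+\xi+\xi')e^{\xi\xi'}$. We put $g_a:=(1+\xi_a)e^{t_a}$ and
\[g_{ab}:=g_a^{-1}g_b=(1+\xi_{ab})e^{t_{ab}},\qquad \xi_{ab}:=\xi_b-\xi_a,\quad t_{ab}:=t_b-t_a-\xi_a\xi_b.\]
Let $g_{ab}^{(m)}\in B_F$ be the part of $g_{ab}$ of degree $m$. Then $g_{ba}^{(m)}=\pm g_{ab}^{(m)}$ and
\begin{equation}\label{eq:addition}
g_{bc}^{(m)}=\sum_{i+j=m}g_{ba}^{(i)}g_{ac}^{(j)}.
\end{equation}
Let $d$ be a symmetric function from pairs of distinct elements of $F$ to the non-negative integers. We do not assume the triangle inequality. Define $\mathcal J_d\subset B_F$ to be the ideal generated by all $g_{ab}^{(m)}$ with $m>d(a,b)$.

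Call a map $\phi$ from $F$ to the vertices of a finite tree \emph{$d$-short} if $\phi(a)$ and $\phi(b)$ are always at distance at most $d(a,b)$. Consider the integral exterior algebra on the oriented edges of the tree, where reversing an edge changes its sign. There is a ring homomorphism $\beta_\phi$ from $B_F$ to this algebra such that
\[\beta_\phi(g_{ab})=(1+\eta_1)\cdots(1+\eta_l),\]
where $\eta_1,\dots,\eta_l$ is the path from $\phi(a)$ to $\phi(b)$. Indeed, the case $a=0$ defines the images of $\xi_b$ and $t_b$, and divided powers of integral $2$-forms are integral. The formula for general $a$ follows from $(1-\eta)(1+\eta)=1$.

\begin{lemma}\label{lem:trees}
The ideal $\mathcal J_d$ is the intersection of the kernels of $\beta_\phi$ over all $d$-short maps $\phi$. In particular, $B_F/\mathcal J_d$ is torsion-free.
\end{lemma}
\begin{proof}
Clearly every $\beta_\phi$ kills $\mathcal J_d$. We prove the converse by induction on $|F|$, the case $F=\{0\}$ being trivial. Choose $a\neq0$ and put $F'=F\setminus\{a\}$. The elements $g_{0a}^{(m)}$, $m\geq0$, form a basis of $B_F$ as a right $B_{F'}$-module. By (\ref{eq:addition}), so do the elements $g_{ba}^{(m)}$ for any fixed $b\in F'$. The submodules
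\[Q_b(m):=\bigoplus_{i>m}g_{ba}^{(i)}B_{F'}\]
are ideals, since $g_{ba}^{(i)}g_{ba}^{(j)}$ is an integer multiple of $g_{ba}^{(i+j)}$. Moreover, $Q_b(d(a,b))\subset\mathcal J_d$.

Let $\DD$ be the odd derivation that vanishes on $B_{F'}$ and satisfies $\DD\xi_a=1$ and $\DD t_a=-\xi_a$. Then $\DD\xi_{ba}=1$ and $\DD t_{ba}=-\xi_{ba}$, so $\DD g_{ba}^{(m)}=(-1)^{m-1}g_{ba}^{(m-1)}$ for all $b\in F'$ and $m\geq1$. Consequently
\begin{equation}\label{eq:shift}
\DD^kQ_b(m)=Q_b(m-k)\quad\text{for }0\leq k\leq m.
\end{equation}

Let $y\in B_F$ be killed by all $\beta_\phi$, and suppose $\DD^{k+1}y=0$. Then $y=\sum_{m\leq k}g_{0a}^{(m)}y_m$ with $y_m\in B_{F'}$, and $\DD^ky=\pm y_k$. It is enough to show that $y_k\in\DD^k\mathcal J_d$, for then we can subtract an element of $\mathcal J_d$ from $y$ so as to lower $k$, and repeat until $y=0$. If $k>d(a,b)$ for some $b$, we use the element $g_{ba}^{(k)}y_k\in\mathcal J_d$. Otherwise, define on $F'$
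\[d'(b,c):=\min\{d(b,c),\ d(a,b)+d(a,c)-2k\}.\]

Let $\phi$ be a $d'$-short map on $F'$. The balls of radius $d(a,b)-k$ around the vertices $\phi(b)$ intersect pairwise. They are subtrees of a tree, so they have a common vertex. Attach a new path $\eta_1,\dots,\eta_k$ at this vertex and send $a$ to its end. This is a $d$-short extension of $\phi$. In the image of $y$ under the extension, the part divisible by $\eta_1\cdots\eta_k$ is $\eta_1\cdots\eta_k\,\beta_\phi(y_k)$. So $\beta_\phi(y_k)=0$, and $y_k\in\mathcal J_{d'}$ by induction.

It remains to check that $g_{bc}^{(m)}w\in\DD^k\mathcal J_d$ whenever $m>d'(b,c)$ and $w\in B_{F'}$. If $m>d(b,c)$, we use $g_{0a}^{(k)}g_{bc}^{(m)}w\in\mathcal J_d$. If $m>d(a,b)+d(a,c)-2k$, every term in (\ref{eq:addition}) has $i>d(a,b)-k$ or $j>d(a,c)-k$. Hence
\[g_{bc}^{(m)}w\in Q_b(d(a,b)-k)+Q_c(d(a,c)-k),\]
and this is contained in $\DD^k\mathcal J_d$ by (\ref{eq:shift}).
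\end{proof}

\begin{lemma}\label{lem:planar}
If the network $\Gamma$ is planar, then $\Lambda/I$ is torsion-free.
\end{lemma}
\begin{proof}
Embed $\Gamma$ in the sphere. Let $F$ be the set of faces, with a base face $0$, and let $d$ be the distance in the dual graph. The boundaries of the faces $a\neq0$ form a basis of $H_1(\Gamma)$. We identify the dual basis with the $\xi_a$, so that $\Lambda\subset B_F$. The flow along an edge between faces $a$ and $b$ is then $\pm\xi_{ab}$.

If $a,b,c$ are the faces around a junction $v$, not necessarily distinct, then
\[\pm\theta_v=\xi_{ab}\xi_{bc}=t_{ac}-t_{ab}-t_{bc}.\]
For adjacent or equal faces, $t_{ab}=g_{ab}^{(2)}$ lies in $\mathcal J_d$. Hence $I\subset\mathcal J_d$.

To a walk $a_0,\dots,a_l$ in the dual graph assign the product $(1+\xi_{a_0a_1})\cdots(1+\xi_{a_{l-1}a_l})\in\Lambda$. Backtracking does not change it. The product around a leaf of $\Gamma$ is $1$, and around a junction it is
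\[(1+\xi_{ab})(1+\xi_{bc})(1+\xi_{ca})=1\pm\theta_v.\]
Since the sphere is simply connected, the product modulo $I$ depends only on the ends of the walk.

Choose a walk from $0$ to each face $a$, and define $\beta:B_F\to\Lambda$ by sending $g_a$ to the corresponding product. Then $\beta$ is the identity on $\Lambda$. Modulo the homogeneous ideal $I$, the element $\beta(g_{ab})$ equals the product along a shortest walk from $a$ to $b$, which has no terms of degree greater than $d(a,b)$. So $\beta(\mathcal J_d)\subset I$. It follows that $\Lambda/I$ embeds in $B_F/\mathcal J_d$, and lemma \ref{lem:trees} applies.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:planar}]
By theorem \ref{thm:formula}, $f_\rho-k$ is an integral element of $I\otimes\RR$, so a nonzero multiple of it lies in $I$. If $\Gamma$ is planar, lemma \ref{lem:planar} gives $f_\rho-k\in I$, and $[V_\rho]=k$ by (\ref{eq:killI}). The last statement follows because Chern classes are stable invariants and $\dim S_n=\min(n,|J|)$. If $\Gamma$ is non-planar, a character of $H_1(C_n(\Gamma))$ that is nontrivial on the summand from fact \ref{fact:KP} defines a flat line bundle with nonzero first Chern class.
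\end{proof}

\subsection{Highly connected networks}\label{sec:connected}

For a set $X$ of vertices, let $\delta X$ be the set of edges with exactly one end in $X$. We call a connected cubic graph \emph{$c$-robust} if its girth is at least $c$ and, whenever $|\delta X|<c$, either $X$ or its complement induces a forest. The second condition is known as cyclic $c$-edge-connectivity. Such graphs exist for every $c$ \cite{Wormald}. Cubic expanders of large girth are examples, since the smaller side of a small cut in them has a bounded number of vertices.

\begin{theorem}\label{thm:para}
For every $n\geq2$ there is $c$ with the following property. If $\Gamma$ is $c$-robust, then $\Sec_n(\Gamma)$ is generated by the classes $\gamma^j([\PP]-n)$, $1\leq j\leq n/2$. Every flat unitary bundle over $C_n(\Gamma)$ is stably equivalent to the bundle of a representation of $\Sym_n$.
\end{theorem}

Fix $j\geq1$. For $A\subset J$ with $|A|\leq j$, example \ref{ex:perm} gives the integral form
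\[\psi_A:=\theta_A\,\theta^{[j-|A|]}=2^{|A|-j}\sum_{W\supset A,\ |W|=j}\theta_W.\]
Theorem \ref{thm:para} follows once we know that these forms account for all denominators.

\begin{prop}\label{prop:lattice}
Let $\Gamma$ be $c$-robust, with $c$ sufficiently large in terms of $j$. Every integral form $f=\sum_{|W|=j}a_W\theta_W$ with $a_W\in\RR$ is an integer combination of the $\psi_A$.
\end{prop}

\begin{proof}[Proof of theorem \ref{thm:para}]
We have $\psi_\emptyset=\theta^{[j]}$, while $\psi_A\in I$ for $A\neq\emptyset$. Apply proposition \ref{prop:lattice} to each homogeneous part of $f_\rho-k$. By (\ref{eq:killI}) and (\ref{eq:para}), the sector of $\rho$ is an integer combination of the classes $\gamma^j([\PP]-n)$. The sectors of representations of $\Sym_n$ are torsion and closed under addition, so they form a subgroup, and this subgroup contains those classes.
\end{proof}

To prove proposition \ref{prop:lattice}, we evaluate $f$ on families of disjoint subgraphs. These compare an arbitrary $W$ with sets that contain more vertices from a fixed, widely spaced reference set. On the reference set itself we use the following lemma, which is in the spirit of Wilson's work on inclusion matrices \cite{Wilson}. Write $1_A(S)=1$ if $A\subset S$, and $1_A(S)=0$ otherwise.

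\begin{lemma}\label{lem:design}
Let $|U|\geq2s$, and let $b$ be a real function on the $s$-subsets of $U$. Suppose that $b$ takes integer values on all products $(u_1\pm u_1')\cdots(u_s\pm u_s')$ in $2s$ distinct elements, for all choices of signs. Then $b$ is an integer combination of the functions $2^{|A|-s}1_A$, $|A|\leq s$.
\end{lemma}
\begin{proof}
On such a product, $1_A$ takes the value $0$ or $\pm2^{s-|A|}$. So subtracting integer multiples of $2^{|A|-s}1_A$ preserves the hypothesis.

Suppose that $b=\sum_{|A|=r}\alpha(A)1_A$ with $\alpha$ real, which is true for $r=s$. Summing the hypothesis over the last $s-r$ signs, we get
\[2^{s-r}\,b\Big(\prod_{l\leq r}(u_l-u_l')\prod_{l>r}u_l\Big)=2^{s-r}\,\alpha\Big(\prod_{l\leq r}(u_l-u_l')\Big)\in\ZZ.\]
For $r=0$ this finishes the proof. For $r>0$ it says that $2^{s-r}\alpha$ is integral on the kernel in fact \ref{fact:pods}. That kernel is a direct summand, so
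\[\alpha(A)=2^{r-s}m(A)+\sum_{A'\subset A,\ |A'|=r-1}\alpha'(A')\]
with $m$ integer-valued and $\alpha'$ real. After subtracting $\sum_Am(A)2^{r-s}1_A$ from $b$, we are left with $(s-r+1)\sum_{A'}\alpha'(A')1_{A'}$. We repeat the argument with $r-1$.
\end{proof}

Put $R:=9j$. From now on we assume that $c>3j(4R+1)$ and, using fact \ref{fact:girth}, that $\Gamma$ has a $K_{3R}$ minor. If a set $X$ induces a forest with $m$ components, then $|\delta X|=|X|+2m$.

\begin{lemma}\label{lem:link}
Let $Y$ be a nonempty set of at most $3j$ vertices. Among the sets $X\supset Y$ that induce a forest, choose one with $|\delta X|$ minimal. Then $|X|<R$, and the edges of $\delta X$ have distinct ends outside $X$. Any family of disjoint pairs of these ends can be joined by disjoint paths that avoid $X$.
\end{lemma}
\begin{proof}
The set $Y$ induces a forest by the girth assumption, so $|X|<|\delta X|\leq|\delta Y|\leq R$. If a vertex outside $X$ had two neighbours in $X$, adding it to $X$ would lower $|\delta X|$, and the enlarged set would still be too small to contain a cycle. Hence the set $Z$ of outer ends has $|Z|=|\delta X|$.

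Let $\Gamma'$ be the subgraph induced by the complement of $X$. It has a $K_{2R}$ minor, and we wish to apply fact \ref{fact:RS} to it. Suppose that $(A,B)$ is a separation of $\Gamma'$ with $Z\subset A$, $|A\cap B|<|Z|$ and a branch set inside $B\setminus A$. Every path from $X$ to $B\setminus A$ has an interior vertex in $A\cap B$, and a vertex of degree three is interior to at most one path in an edge-disjoint family. By Menger's theorem there is a set $X'\supset X$, disjoint from $B\setminus A$, with $|\delta X'|\leq|A\cap B|<|\delta X|$.

By minimality, $X'$ does not induce a forest. So its complement does, and therefore has fewer than $R$ vertices. This gives $|B|=|B\setminus A|+|A\cap B|<2R$. But all $2R$ branch sets meet $B$, since one of them lies in $B\setminus A$ and the others are adjacent to it. This contradiction shows that fact \ref{fact:RS} applies.
\end{proof}

\begin{proof}[Proof of proposition \ref{prop:lattice}]
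Choose a set $U$ of $3j$ \emph{reference} vertices at pairwise distances greater than $4R$. They can be found on a shortest cycle of $\Gamma$.

The \emph{core} of a set $W$ consists of $W\setminus U$ together with those references in $W$ that are within distance $R$ of $W\setminus U$. The \emph{type} of $W$ is the pair $(p,q)$, where $p$ and $q$ count the non-references and the references in its core. We order types lexicographically. Let $W_0$ be a core, with $|W_0|=k$, and put $s:=j-k$. The $j$-sets with core $W_0$ are the sets $W_0\cup S$, where $S$ is an $s$-subset of
\[U_0:=\{u\in U:\ u\text{ is at distance greater than }R\text{ from }W_0\}.\]
We have $|U_0|\geq3j-k\geq2s$. Every other $j$-set that contains $W_0$ has a strictly larger core, and hence a larger type.

We go through the cores in order of increasing type, and make their coefficients vanish by subtracting integer multiples of the $\psi_A$ from $f$. So assume that $a_W=0$ for all $W$ of type smaller than that of $W_0$. If $\theta_{W_0}=0$, we may simply set all $a_{W_0\cup S}$ equal to zero. Otherwise $\Gamma-W_0$ is connected, and we claim that the function $b(S):=a_{W_0\cup S}$ on $U_0$ satisfies the hypothesis of lemma \ref{lem:design}. Given the claim, we write $b=\sum_Am_A2^{|A|-s}1_A$ and subtract $\sum_Am_A\psi_{W_0\cup A}$ from $f$. This removes the coefficients with core $W_0$, and all other coefficients that it changes have larger type. It remains to prove the claim.

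\emph{Step 1: isolating the vertices.} Fix distinct $u_1,u_1',\dots,u_s,u_s'\in U_0$ and a choice of signs. At most $k$ references are within distance $2R$ of $W_0$. We can therefore choose $2k$ further references at distance greater than $2R$ from $W_0$, which we call \emph{auxiliary}. Apply lemma \ref{lem:link} to the set $Y$ consisting of $W_0$, the $u_l,u_l'$ and the auxiliary references.

The components of the resulting forest $X$ have diameter less than $R$. So each vertex of $Y\setminus W_0$ is the only vertex of $Y$ in its component, and by minimality it is the whole component. Let $X_1,X_2,\dots$ be the components that meet $W_0$, and put $W_i:=W_0\cap X_i$ and $k_i:=|W_i|$. Each $X_i$ contains at most one reference.

\emph{Step 2: the subgraphs.} The component $X_i$ together with $\delta X_i$ is a tree whose leaves are the outer ends of $\delta X_i$. Removing $W_i$ cuts it into $2k_i+1$ pieces. Each piece contains a leaf, because $\Gamma-W_0$ is connected. Choose one leaf in each piece, and let $T_i$ be the subtree spanned by the chosen leaves. It has $2k_i-1$ vertices of degree three, and these include $W_i$.

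By lemma \ref{lem:link}, we can connect the outer ends by disjoint paths so as to obtain the following pairwise disjoint subgraphs.
\begin{itemize}
\item For each $i$, a graph $H_i=T_i\cup T_i'$. Here $T_i'$ is a tree that meets $T_i$ exactly in their common set of leaves, and its $2k_i-1$ vertices of degree three are auxiliary references. We have $\beta_1(H_i)=2k_i$.
\item For each $l$, a graph $\Theta_l$ consisting of three paths from $u_l$ to $u_l'$.
\end{itemize}
For each of these graphs $H$, let $z_H$ be a generator of the top exterior power of $H_1(H)$. The space $H_i-W_i$ is connected, so by lemma \ref{lem:connected} we can take $\theta_{W_i}(z_{H_i})=1$. Likewise we take $\theta_{u_l}(z_{\Theta_l})=1$, and then $\theta_{u_l'}(z_{\Theta_l})=\pm1$. This sign is determined by the parity of the matching between the half-edges at $u_l$ and those at $u_l'$. We are free to choose the matching, so we can obtain the prescribed signs.

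Let $z\in\bigwedge^{2j}H_1(\Gamma)$ be the product of all the $z_H$. On the cycles of our subgraphs, $\theta_v$ vanishes unless $v$ has degree three in one of them, and then it involves only that subgraph. So $\theta_W(z)\neq0$ only if $W=S\cup\bigcup_iW_i'$, where $S$ contains one vertex from each pair $\{u_l,u_l'\}$, and $W_i'$ is a set of $k_i$ junctions of $H_i$ with $H_i-W_i'$ connected. The sets with $W_i'=W_i$ for all $i$ contribute
\[b\big((u_1\pm u_1')\cdots(u_s\pm u_s')\big)\]
to the integer $f(z)$. The claim follows if all the other sets have smaller type.

\emph{Step 3: the other sets.} Suppose first that $W_i'\subset T_i$. Since $H_i-W_i'$ is connected, each of the $2k_i+1$ pieces of $T_i-W_i'$ contains exactly one leaf. Let $v$ be a junction of $T_i$, and consider a branch of $T_i$ at $v$ that contains $m$ points of $W_i'$. It contains $2m$ pieces besides the one next to $v$. So if $v\in W_i'$, all three branches have an odd number of leaves, and if $v\notin W_i'$, exactly one of them does. This parity rule determines $W_i'$, and therefore $W_i'=W_i$.

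Thus, whenever $W_i'\neq W_i$, the set $W_i'$ has at most $k_i-1$ points in $X_i$, and its remaining points are auxiliary references. On the other hand, $W_i$ contains at least $k_i-1$ non-references. Hence $p(W)\leq p(W_0)$.

Suppose that equality holds. Then, for every $i$ with $W_i'\neq W_i$, the set $W_i$ contains a reference $r_i$ that does not belong to $W_i'$. The new non-references in $W_i'$ are within distance $R$ of $r_i$, so they are further than $R$ from all other references. Consequently neither the points of $S$ nor the auxiliary references lie in the core of $W$, while the $r_i$ have been lost. So $q(W)<q(W_0)$, which proves the claim.
\end{proof}

\subsection{How many sectors are there?}

\begin{theorem}\label{thm:count}
Let $n\geq2$, and let $\Gamma$ be $c$-robust with $c$ sufficiently large in terms of $n$. The order of $\Sec_n(\Gamma)$ is at least $2^{\lfloor n/2\rfloor}$ and divides the largest power of $2$ that divides $n!$. If $n\geq4$, then $\PP$ is not stably equivalent to a sum of flat unitary line bundles.
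\end{theorem}
\begin{proof}
Both $2j\,\theta^{[j]}=(\sum_v\theta_v)\theta^{[j-1]}$ and $2^j\theta^{[j]}=\sum_{|W|=j}\theta_W$ lie in $I$. So the order of $\gamma_j:=\gamma^j([\PP]-n)$ divides the $2$-part of $2j$. The product of these numbers over $j\leq n/2$ is the $2$-part of $n!$, and the upper bound follows from theorem \ref{thm:para}.

By fact \ref{fact:girth}, $\Gamma$ contains $\lfloor n/2\rfloor$ disjoint $K_{3,3}$ minors, and hence disjoint subdivisions $\Gamma_1,\Gamma_2,\dots$ of $K_{3,3}$. The space $C_2(K_{3,3})$ is homotopy equivalent to a closed surface of Euler characteristic $-3$, whose orientation cover is the ordered configuration space \cite{Abrams}. So $\tilde K(C_2(\Gamma_i))=\ZZ_2$. The first Chern class of the fermionic line bundle $\mathcal L_i$ reduces modulo $2$ to $w_1^2$, which is nonzero because the Euler characteristic is odd. Thus $y_i:=[\mathcal L_i]-1$ is the generator.

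Map $\prod_{i\leq j}C_2(\Gamma_i)$ to $C_n(\Gamma)$ by keeping the other particles at fixed points outside these subgraphs. The class $[\PP]-n$ pulls back to $y_1+\dots+y_j$. By (\ref{eq:gamma}), $\gamma_m$ pulls back to zero for $m>j$, and $\gamma_j$ pulls back to $y_1\cdots y_j$. By the injectivity of the product map, the nonempty square-free monomials in the $y_i$ are linearly independent over $\ZZ_2$. Given two different sums $\sum_m\epsilon_m\gamma_m$ with $\epsilon_m\in\{0,1\}$, take for $j$ the first index at which they differ. Their pullbacks are then different, which gives the lower bound.

Finally, the degree two part of any $f_\rho$ lies in $\ZZ\theta+I$ by proposition \ref{prop:lattice}, and $2\theta\in I$. So every flat unitary line bundle has the same first Chern class as the trivial bundle or as $\det\PP$, and is isomorphic to one of them. On $C_2(\Gamma_1)\times C_2(\Gamma_2)$, the reduced class of a sum of such bundles is a multiple of $y_1+y_2+y_1y_2$. It is therefore different from $y_1+y_2$, the reduced class of $\PP$.
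\end{proof}

\section{Summary}

On a network, every flat unitary bundle extends to a filled configuration space with torsion-free $K$-theory, where its class can be read off from the exchanges at the junctions. This has the following consequences for the classification proposed in \cite{MS}.
\begin{itemize}
\item On a planar network there is only the bosonic sector. No choice of a non-abelian representation produces a nonzero Chern class.
\item On a highly connected network all sectors are represented by parastatistics. In particular, none has odd order greater than one, whatever torsion the homology may contain.
\item Non-abelian statistics give new topological sectors on these networks, starting from four particles.
\end{itemize}

Several questions are not settled here. Our proofs do not cover vertices of degree four or more. At such a vertex the $Y$-cycles satisfy relations, and the logarithms of the exchanges need not be compatible with them. For non-planar networks that are not highly connected, theorem \ref{thm:formula} computes the class of each statistics, but we have not determined the whole group $\Sec_n(\Gamma)$. For $n\geq4$, we have not decided whether the upper bound in theorem \ref{thm:count} is attained. Finally, in ranks below $\frac12\min(n,|J|)$ our results concern stable equivalence only.

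\end{document}
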